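# An exact logrank test under arbitrary censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logrank permutation tests are exact when the two groups have the same censoring distribution. Under unequal censoring their justification is asymptotic. We construct a randomized version of the logrank statistic that is exactly standard normal under the null hypothesis, for all sample sizes and all survival and censoring distributions. For fixed distributions it differs from the usual statistic by $O_P(n^{-1/2}\log^3 n)$. The one-sided test is unbiased in finite samples, and its power against proportional hazards is within $O(n^{-1}\log^6 n)$ of the best power of any valid test. The underlying bounds are non-asymptotic and need no assumptions on the censoring laws. We also give a nonrandomized valid version, exact and asymptotically efficient inference for Cox regression, and an exact version of the multi-direction test of Ditzhaus and Friedrich.

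## 1. Introduction

Can one test equality of two survival distributions at an exact finite-sample level, when the censoring laws are unknown and different, without losing the power of the logrank test? Group labels are then not exchangeable. They cannot be resampled exactly either, since that would require the unobserved censoring times of subjects who died.

The best previous results known to me are the following.

* **Asymptotic tests.** Weighted logrank tests are asymptotically efficient (Gill 1980), but can be anticonservative in small samples (Heller and Venkatraman 1996). The omnibus kernel test of Fernández and Rivera (2019) is also calibrated asymptotically.
* **Permutation tests.** The tests of Neuhaus (1993), Janssen and Mayer (2001), Brendel et al. (2014) and Ditzhaus and Friedrich (2018) retain the asymptotic power. Their exactness requires equal censoring.
* **Tests for unequal follow-up.** Jennrich (1984) equalizes follow-up by artificial censoring, which discards data. Heinze et al. (2003) and Wang et al. (2010) treat the risk sets as fixed or impute unobserved times. Their levels are supported by simulation or asymptotics.
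* **Test martingales.** The tests of ter Schure et al. (2020) and [TM] are valid at every sample size and under optional stopping. They rest on Ville's inequality and are conservative at a fixed sample size. For the mean of bounded i.i.d. data, [GE] recently combined finite-sample validity with Gaussian efficiency.

We answer the question affirmatively. To my knowledge, no earlier test is both exact under arbitrary censoring and asymptotically equivalent to the logrank test. Theorems 1 and 2 provide one. Theorem 3 goes beyond first-order efficiency: the test is uniformly most powerful up to a nearly $1/n$ error. Theorem 4 treats vector scores.

The construction borrows the pilot sample of Stein (1945), variance spending (Fisher 1998), and backward combination of conditional $p$-values (Brannath et al. 2002). Other borrowed ideas are credited where they are used.

## 2. The statistic and the main results

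### Model

Group $g\in\{1,2\}$ has $n_g\ge1$ subjects, and $n=n_1+n_2$. Its survival times have a continuous law $F_g$ on $(0,\infty)$, with cumulative hazard $\Lambda_g$. Its censoring times have an arbitrary law $G_g$ on $[0,\infty]$. All these times are independent.

Let $X_i$ be the observed time of subject $i$. Let $Y_g(t)$ be the number at risk and $N_g(t)$ the number of observed events in group $g$. Put $Y=Y_1+Y_2$ and $N=N_1+N_2$. For a given $\kappa>0$ we test
$$H_\kappa:\quad \Lambda_1=\kappa\Lambda_2 ,$$
with $\Lambda_2,G_1,G_2$ unknown. Thus $H_1$ says that $F_1=F_2$.

Fix a Borel weight $w:[0,\infty)\to[-1,1]$ and put $p=\kappa Y_1/(\kappa Y_1+Y_2)$, with $0/0=0$. Let $t_1<\dots<t_D$ be the event times, and let $\varepsilon_k$ indicate that the $k$th event is in group 1. Write $w_k=w(t_k)$, $p_k=p(t_k)$ and $v_k=w_k^2p_k(1-p_k)$, and set
$$U=\sum_k w_k(\varepsilon_k-p_k),\qquad V(t)=\sum_{t_k>t}v_k,\qquad V=V(0).$$
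For $\kappa=1$ and $w\equiv1$, $U/\sqrt V$ is the classical logrank statistic. A superscript $S$ means that a quantity is computed from the subsample $S$ alone.

The population versions are $y_g=EY_g$, $\pi=\kappa y_1/(\kappa y_1+y_2)$ and
$$I(t)=E\int_{(t,\infty)}w^2\pi(1-\pi)\,dN,\qquad I=I(0)\le n/4 .$$
For fixed laws and group proportions bounded away from zero, the information $I$ is of order $n$ unless it is zero. Throughout, $L=1+\log n$, $\Phi$ is the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

### Construction

For $p\in[0,1]$ and $b\in\mathbb R$, define
$$\Psi_{p,b}(x)=\Phi^{-1}\big\{p\,\Phi(x-b(1-p))+(1-p)\,\Phi(x+bp)\big\}.$$

**Step 1.** Let $J=\lceil\log_2n\rceil$, $q_0=2^{-J}$, and $q_j=2^{j-1-J}$ for $1\le j\le J$. Assign the subjects independently to strata $S_0,\dots,S_J$ with these probabilities. Put $S_{<j}=\bigcup_{i<j}S_i$. For $j\ge1$, the sets $S_{<j}$ and $S_j$ have the same law.

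**Step 2.** In stratum $S_j$, compute $D,t_k,\varepsilon_k,p_k,w_k$ from that stratum alone. Forecast its remaining information from the earlier strata:
$$r_k^2=1+V^{S_{<j}}(t_k),\qquad b_k=w_k/r_k .$$
Draw an independent $W_D\sim N(0,1)$ and run backwards in time:
$$W_{k-1}=\Psi_{p_k,b_k}\big(W_k+b_k(\varepsilon_k-p_k)\big),\qquad k=D,\dots,1.\tag{1}$$
Call the result $W_0^{(j)}$.

**Step 3.** Put $Z^*=\sum_{j=0}^J\sqrt{q_j}\,W_0^{(j)}$.

This takes $O(n\log n)$ operations and involves no resampling.

### Results

**Theorem 1 (exactness).** Under $H_\kappa$, $Z^*\sim N(0,1)$ for all $n_1,n_2,\Lambda_2,G_1,G_2$.

If $w\,(d\Lambda_1-\kappa\, d\Lambda_2)\ge0$ on the interval where both cumulative hazards are finite, then $Z^*$ is stochastically at least $N(0,1)$. The same holds with both inequalities reversed.

So the test $1\{Z^*>z_\alpha\}$ is exact, unbiased, and valid for the one-sided composite null. The set $\{\kappa:|Z^*|\le z_{\alpha/2}\}$ covers a constant hazard ratio with probability exactly $1-\alpha$.

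**Theorem 2 (closeness to the logrank statistic).** For every $a>0$ there is $C=C(a,\kappa)$ such that, under $H_\kappa$, with probability at least $1-Cn^{-a}$,
$$|\sqrt V\,Z^*-U|\le CL^3\qquad\text{and}\qquad|\sqrt V-\sqrt I|\le CL .$$

Exact size requires randomization, because the data are constant if everyone is censored at time zero. Validity does not. With $\alpha_n=\alpha(1-1/n)$, define the nonrandomized test
$$\bar\varphi=1\big\{P(Z^*>z_{\alpha_n}\mid\text{data})\ge1-1/n\big\}.$$
By Theorem 1 and Markov's inequality, $\bar\varphi$ has level $\alpha$ for every $n$. It does not depend on the order in which subjects are listed.

**Theorem 3 (near-optimal power).** For $\alpha\in(0,1)$ there is $C=C(\alpha,\kappa)$ with the following property. Let $P$ be any law in the model with $d\Lambda_1=\kappa e^{\theta w}d\Lambda_2$ for some $\theta>0$, and let $I>0$ be its information. Then every test $\varphi$ of level $\alpha$ for $H_\kappa$ satisfies
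$$E_P\varphi-P(Z^*>z_\alpha)\le \frac{CL^6}{I},\qquad E_P\varphi-E_P\bar\varphi\le \frac{CL^3}{\sqrt I}.$$

The competitor $\varphi$ may be designed for $P$, and it need only be valid under the censoring laws of $P$. The constant does not depend on $\theta$, the weight, the baseline hazard, the censoring or the allocation.

## 3. Proof of Theorem 1

**Lemma 1.** Let $\mathcal H_1\subset\dots\subset\mathcal H_{n+1}$ be $\sigma$-fields. Suppose $(p_k,b_k)$ is $\mathcal H_k$-measurable, $\varepsilon_k\in\{0,1\}$ is $\mathcal H_{k+1}$-measurable, and $P(\varepsilon_k=1\mid\mathcal H_k)=p_k$. Start (1) from $W_n\sim N(0,1)$ independent of $\mathcal H_{n+1}$. Then each $W_k$ is $N(0,1)$ and independent of $\mathcal H_{k+1}$.

*Proof.* Suppose the claim holds for $W_k$. Given $\mathcal H_k$, the variable $W_k$ is then standard normal and independent of $\varepsilon_k$. So $W_k+b_k(\varepsilon_k-p_k)$ has the continuous conditional distribution function $\Phi\circ\Psi_{p_k,b_k}$. By the probability integral transform, $W_{k-1}$ is standard normal given $\mathcal H_k$. ∎

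Fix a stratum. Let $\mathcal F_t$ be generated by the stratum assignments, all censoring times, all data and auxiliary variables of earlier strata, and the events of this stratum up to time $t$. For $k>D$ put $t_k=\infty$ and $p_k=b_k=w_k=\varepsilon_k=0$. These extra steps leave $W$ unchanged. Let $\mathcal H_k=\mathcal F_{t_k-}$. The measurability conditions of Lemma 1 hold.

Within the stratum, $N_g$ has compensator $\int Y_g\,d\Lambda_g$. Hence $N_1-\int\tilde p\,dN$ is a martingale, where
$$\tilde p=\frac{Y_1\,d\Lambda_1}{Y_1\,d\Lambda_1+Y_2\,d\Lambda_2}.$$
On $\{t_k<\infty\}$, every bounded $\mathcal H_k$-measurable variable is the value at $t_k$ of a bounded predictable process that vanishes outside $(t_{k-1},t_k]$. Integrating this process against the martingale gives the identity behind Cox's partial likelihood:
$$P(\varepsilon_k=1\mid\mathcal H_k)=\tilde p_k:=\tilde p(t_k).\tag{2}$$

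Under $H_\kappa$ we have $\tilde p_k=p_k$. By Lemma 1, $W_0^{(j)}$ is standard normal and independent of $W_0^{(0)},\dots,W_0^{(j-1)}$. Since $\sum q_j=1$, we get $Z^*\sim N(0,1)$.

For general hazards we use a coupling, which is needed again in Section 5. Take independent uniforms $\omega_k$, add $\omega_1,\dots,\omega_{k-1}$ to $\mathcal H_k$, and put
$$\zeta_k=\begin{cases}\tilde p_k\omega_k,&\varepsilon_k=1,\\ \tilde p_k+(1-\tilde p_k)\omega_k,&\varepsilon_k=0.\end{cases}\tag{3}$$
Then $\zeta_k$ is uniform given $\mathcal H_k$, and $\varepsilon_k=1\{\zeta_k\le\tilde p_k\}$ almost surely.

Let $\varepsilon_k^0=1\{\zeta_k\le p_k\}$. Run (1) with the labels $\varepsilon_k^0$, keeping the observed $p_k,b_k$ and the same starting values. Call the results $W_k^0$ and $Z^0$. By Lemma 1 and the argument above, each $W_k^0$ is standard normal, and so is $Z^0$.

If $w(d\Lambda_1-\kappa\,d\Lambda_2)\ge0$, then $w_k(\tilde p_k-p_k)\ge0$, so $b_k\varepsilon_k\ge b_k\varepsilon^0_k$. Since $\Psi_{p,b}$ is increasing, $Z^*\ge Z^0$. The reverse case is symmetric. ∎

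**Remark.** The proof allows any joint law of the censoring times, provided they are independent of the survival times.

For $\kappa=1$ and $w\equiv1$, exactness also holds when the common law $F$ has atoms. Order tied events at random and place them before censorings at the same time. This gives the same labels and risk sets as the continuous model in which a survival time $T$ is replaced by a uniform point of $[F(T-),F(T)]$ and a censoring time $c$ by $F(c)$.

## 4. Proof of Theorem 2

A bound holds *with overwhelming probability* (w.o.p.) if, for each $a$, its constants can be chosen so that it fails with probability at most $Cn^{-a}$. Constants depend only on $a$ and $\kappa$ unless stated otherwise, and $\asymp$ denotes equality up to constant factors. We may combine polynomially many such bounds, and we may assume that $n$ is large.

We use Freedman's inequality in discrete and continuous time (Freedman 1975; Shorack and Wellner 1986, Appendix B). If a martingale $M$ starts at zero and has jumps bounded by $B$, then
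$$P(|M_\infty|\ge x,\ \langle M\rangle_\infty\le s)\le2\exp\{-x^2/(2s+2Bx)\}.$$

### One step

**Lemma 2.** The map $\Psi_{p,b}$ is 1-Lipschitz. If $|b|(1+|x|)\le1$ and $u=b^2p(1-p)$, then
$$\Big|\Psi_{p,b}(x)-\frac{x}{\sqrt{1+u}}\Big|\le Cu|b|(1+x^2).$$

*Proof.* Let $\xi=b(\varepsilon-p)$ with $\varepsilon\sim$ Bernoulli$(p)$, so that $\Phi(\Psi(x))=E\Phi(x-\xi)$. The function $\iota=\Phi'\circ\Phi^{-1}$ is concave, since $\iota''=-1/\iota$. By Jensen's inequality,
$$0<\Psi'(x)=\frac{E\,\iota(\Phi(x-\xi))}{\iota(E\Phi(x-\xi))}\le1 .$$

Both $\Psi(x)$ and $x'=x/\sqrt{1+u}$ lie in $[x-|b|,x+|b|]$. On this interval $\Phi'\asymp\Phi'(x)$. We have $E\xi=0$, $E\xi^2=u$, $E|\xi|^3\le u|b|$ and $x'=x-ux/2+O(u^2|x|)$. Also $u|x|\le|b|$. Taylor's formula shows that $E\Phi(x-\xi)$ and $\Phi(x')$ both equal
$$\Phi(x)-\tfrac12ux\,\Phi'(x)+O\big(u|b|(1+x^2)\Phi'(x)\big).$$
The mean value theorem finishes the proof. ∎

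### Accuracy of the forecasts

**Lemma 3.** Let $F_1,F_2$ be arbitrary continuous laws. Let $S$ contain each subject independently with probability $q\in(0,1]$, independently of the data. Then w.o.p., for all $t$,
$$Y^S(t)\,(p^S(t)-\pi(t))^2\le CL,\qquad \big|\sqrt{V^S(t)}-\sqrt{qI(t)}\big|\le CL .$$

*Proof.* Let $A(t)$ be a sum of at most $n$ independent nonincreasing processes with values in $[0,1]$. For fixed $t$, Bernstein's inequality gives $|A-EA|\le C(\sqrt{L\,EA}+L)$ w.o.p., and therefore
$$\big|\sqrt{A(t)}-\sqrt{EA(t)}\big|\le C\sqrt L.\tag{4}$$
This holds uniformly in $t$. Indeed, split the time axis into at most $n+1$ intervals on which $\lfloor EA(t)\rfloor$ is constant. On each interval, the supremum and infimum of $A$ are sums of independent $[0,1]$-valued variables, with means within 1 of $EA(t)$. Apply the same bound to them.

By (4), the vectors $\big(\sqrt{\kappa Y_1^S},\sqrt{Y_2^S}\big)$ and $(\sqrt{\kappa qy_1},\sqrt{qy_2})$ are within $C\sqrt L$ of each other. Their normalizations are $\big(\sqrt{p^S},\sqrt{1-p^S}\big)$ and $(\sqrt\pi,\sqrt{1-\pi})$. Since $\big|x/|x|-y/|y|\big|\le2|x-y|/|x|$, whenever $Y^S\ge1$ we have
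$$|p^S-\pi|+\big|\sqrt{p^S(1-p^S)}-\sqrt{\pi(1-\pi)}\big|\le C\sqrt{L/Y^S}.$$
(If the second vector is zero, then $Y^S\le CL$ and this is trivial.) This proves the first claim.

Now take $A(t)=\int_{(t,\infty)}w^2\pi(1-\pi)\,dN^S$, which has mean $qI(t)$. The triangle inequality in $\ell^2$ gives
$$\big|\sqrt{V^S(t)}-\sqrt{A(t)}\big|^2\le CL\int\frac{dN^S}{Y^S}\le CL^2,$$
because $Y^S$ takes distinct values at distinct events. Combine this with (4). ∎

### Linearizing the recursion

Fix a stratum $S_j$ and use its own $v_k,p_k,w_k$. Define
$$s_k^2=L^2+\sum_{i>k}v_i,\qquad\rho_k^2=r_k^2+v_k,\qquad\sigma^2=L^2+q_jI .$$
Apply Lemma 3 to $S_j$ and $S_{<j}$. For $j=0$ use $q_0I\le1$ in place of the second application. We obtain, w.o.p. and for a constant $A$,
$$\max_{1\le k\le D}|r_k-s_k|\le AL,\qquad|\sigma-s_0|\le AL.\tag{5}$$
In particular $\sigma\asymp s_0$, since both are at least $L$.

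We have $v_i=s_{i-1}^2-s_i^2$ and $s_{i-1}\le2s_i$. Comparison with integrals gives
$$\sum_{i\le k}\frac{v_i}{s_i^3}\le\frac C{s_k},\qquad\sum_i\frac{v_i}{s_i^2}\le CL,\qquad\sum_i\frac{v_i}{s_i}\le Cs_0.\tag{6}$$

The $r_k$ are nonincreasing. Let $m$ be the number of $k\le D$ with $r_k\ge L$. Put $\gamma_k=\prod_{i\le k}r_i/\rho_i$, and define
$$c_k=\gamma_{k-1}/\rho_k\quad(k\le m),\qquad c_k=0\quad(k>m).$$
Each $c_k$ is $\mathcal H_k$-measurable. The next lemma is deterministic.

**Lemma 4.** Assume (5).

(a) With constants depending only on $A$, we have $s_m\le CL$, $c_k\asymp1/s_0$ for $k\le m$, and $|\sigma c_k-1|\le CL/s_k$ for all $k\le D$.

(b) Run (1) with these $p_k,b_k$ and any labels $e_k\in\{0,1\}$. If $|W_k|\le B\sqrt L$ for all $k\le m$, and $n\ge n_0(B)$, then
$$\Big|W_0-\sum_kc_kw_k(e_k-p_k)\Big|\le C(A,B)\,L^2/s_0 .$$

*Proof.* (a) If $m=D$, then $s_m=L$. Otherwise $s_m\le2s_{m+1}\le2(1+A)L$.

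For $i\le m$, both $r_i$ and $s_i$ are at least $L$, so $r_i\asymp s_i$. Since $s_k/s_0=\prod_{i\le k}(1+v_i/s_i^2)^{-1/2}$, for $k\le m$ we obtain
$$\Big|\log\frac{\gamma_ks_0}{s_k}\Big|\le\frac12\sum_{i\le k}v_i\,|r_i^{-2}-s_i^{-2}|\le CL\sum_{i\le k}\frac{v_i}{s_i^3}\le\frac{CL}{s_k}\le C.\tag{7}$$
Also $|s_{k-1}-\rho_k|\le|s_k-r_k|\le AL$. Hence each of the three factors in
$$\sigma c_k=\frac{\sigma}{s_0}\cdot\frac{\gamma_{k-1}s_0}{s_{k-1}}\cdot\frac{s_{k-1}}{\rho_k}$$
has logarithm $O(L/s_k)$. This proves the claims for $k\le m$. For $k>m$ we have $|\sigma c_k-1|=1$ and $s_k\le CL$.

(b) For $k\le m$ we have $|b_k|\le1/L$, so Lemma 2 applies once $n\ge n_0(B)$. With $u=v_k/r_k^2$ it gives
$$W_{k-1}=\frac{r_kW_k+w_k(e_k-p_k)}{\rho_k}+O(Lv_k/s_k^3).$$
Iterating,
$$W_0=\sum_{k\le m}c_kw_k(e_k-p_k)+\gamma_mW_m+O\Big(L\sum_{k\le m}\gamma_{k-1}v_k/s_k^3\Big).$$
By (7), $\gamma_k\le Cs_k/s_0$. So the middle term is $O(L^{3/2}/s_0)$, and by (6) the last term is $O(L^2/s_0)$. ∎

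### Completion of the proof

Assume $H_\kappa$. By Lemma 1, all $W_k$ are $O(\sqrt L)$ w.o.p. Lemma 4 then gives
$$\sigma W_0^{(j)}=U^{S_j}+\sum_k(\sigma c_k-1)w_k(\varepsilon_k-p_k)+O(L^2).$$
The sum is a martingale. On (5) its predictable coefficients are bounded by a constant, so we may truncate them at that constant. On (5) its predictable variation is at most $CL^2\sum v_k/s_k^2\le CL^3$. By Freedman's inequality, the sum is $O(L^2)$ w.o.p.

Since $|\sigma-\sqrt{q_jI}|\le L$, summing over the $O(L)$ strata yields
$$\sqrt I\,Z^*=\sum_jU^{S_j}+O(L^3)\quad\text{w.o.p.}\tag{8}$$

It remains to remove the stratification. Let $S$ be a stratum or the whole sample. Put $M_g^S=N_g^S-\int Y_g^S\,d\Lambda_g$ and $M^S=M^S_1+M^S_2$. Under $H_\kappa$ the compensators in $U^S$ cancel, so
$$U^S+\Delta^S=\int w\,(dM_1^S-\pi\,dM^S),\qquad\Delta^S:=\int w\,(p^S-\pi)\,dM^S.\tag{9}$$

The variables $\Lambda_2(X_i)$ are dominated by exponential variables of rate $1$ or $\kappa$, so their maximum is $O(L)$ w.o.p. By Lemma 3,
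$$\langle\Delta^S\rangle\le C\int(p^S-\pi)^2\,Y^S\,d\Lambda_2\le CL\max_i\Lambda_2(X_i)\le CL^2 .$$
Freedman's inequality gives
$$\Delta^S=O(L^{3/2})\quad\text{w.o.p.}\tag{10}$$

By (9), $U^S+\Delta^S$ is additive over subjects. Therefore $\sum_jU^{S_j}=U+O(L^{5/2})$ w.o.p. Finally, $|\sqrt V-\sqrt I|\le CL$ by Lemma 3, and $Z^*=O(\sqrt L)$ w.o.p. Together with (8), this proves Theorem 2. ∎

## 5. Proof of Theorem 3

We choose a constant $K$ in Case 1, and afterwards a sufficiently large constant $C_1$. We may assume $I\ge C_1L^6$, since otherwise both bounds are trivial. In particular, $n$ is large.

### Case 1: $\theta^2I>KL$

We show that
$$P(Z^*\le z_{\alpha/2})\le Cn^{-2}.\tag{11}$$
This implies the first bound of the theorem. Since $\alpha_n\ge\alpha/2$, Markov's inequality then gives $P(\bar\varphi=0)\le C/n$, which implies the second.

The statements below hold simultaneously outside an event of probability $Cn^{-2}$. Only constants written $C_K$ depend on $K$.

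Let $\theta'=\sqrt{KL/I}\le\min(\theta,1)$ and fix a stratum. Put
$$p_k'=\frac{p_ke^{\theta'w_k}}{1-p_k+p_ke^{\theta'w_k}}\quad(k\le m),\qquad p'_k=p_k\quad(k>m).$$
The true probability $\tilde p_k$ is given by the first formula with $\theta$ in place of $\theta'$. So $p'_k$ lies between $p_k$ and $\tilde p_k$.

Use the coupling (3) to define $\varepsilon_k'=1\{\zeta_k\le p_k'\}$. Let $W_k'$ be the recursion run with these labels, the observed $p_k,b_k$, and the same starting value. Monotonicity gives $W_0^{(j)}\ge W_0'$.

The variables $d_k=w_k(\varepsilon_k'-\varepsilon_k^0)$ lie in $[0,1]$ and vanish for $k>m$. For $k\le m$ they satisfy $E(d_k\mid\mathcal H_k)\asymp\theta'v_k$.

For adapted $x_k\in[0,1]$ with conditional means $\bar x_k$, the processes $\exp\sum\{\pm x_k-(e^{\pm1}-1)\bar x_k\}$ are supermartingales. Hence w.o.p.
$$\tfrac12\sum\bar x_k-CL\le\sum x_k\le2\sum\bar x_k+CL.$$
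Apply this to $d_k$ and to $Ld_k/r_k$. Using (6) and $\sum_{k\le m}v_k=s_0^2-s_m^2$, we get
$$\sum d_k\ge c\,\theta's_0^2-CL^2,\qquad\sum d_k/r_k\le C\theta's_0+C\le C_K\sqrt L .$$

The $W_k^0$ are standard normal and $\Psi$ is 1-Lipschitz, so
$$|W_k'|\le|W_k^0|+\sum_id_i/r_i\le C_K\sqrt L.$$
Lemma 4 therefore applies to both recursions, and
$$W_0'-W_0^0\ge\sum c_kd_k-C_KL^2/s_0\ge c\,\theta's_0-C_KL^2/s_0 .$$
By (5), $s_0\ge c\sqrt{q_jI}$. Multiply by $\sqrt{q_j}$ and sum over the strata:
$$Z^*\ge Z^0+c\sqrt{KL}-C_KL^3/\sqrt I .$$
We have $P(Z^0<-2\sqrt L)\le n^{-2}$. Choose $K$ with $c\sqrt K\ge4+z_{\alpha/2}$. Then choose $C_1$ so large that $C_KL^3/\sqrt I\le1$. This proves (11).

### Case 2: $\theta^2I\le KL$

Constants may now depend on $K$. For large $C_1$ we have $\theta L\le1/8$. Put $h=\theta\sqrt I$.

**Step 1: a nearby null law.** Let $f_1=w(1-\pi)$ and $f_2=-w\pi$, where $\pi$ is computed under $P$. Define $P_0$ by keeping the censoring laws and setting
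$$d\Lambda_g^0=e^{-\theta f_g}\,d\Lambda_g.$$
Since $f_1-f_2=w$, the law $P_0$ satisfies $H_\kappa$.

With $d\nu=(\kappa y_1+y_2)\,d\Lambda_2$, we have $y_1d\Lambda_1=\pi e^{\theta w}d\nu$ and $y_2\,d\Lambda_2=(1-\pi)\,d\nu$. Hence
$$\sum_g\int f_g^2y_g\,d\Lambda_g\asymp\int w^2\pi(1-\pi)\,d\nu\asymp I.\tag{12}$$

**Step 2: "w.o.p." means the same under $P$ and $P_0$.** For a subject $i$ in group $g$, consider the likelihood ratio martingale in either direction. While the subject is at risk, its left limit is $\exp\{\pm(\Lambda_g-\Lambda_g^0)\}$. At an event it is multiplied by $e^{\mp\theta f_g}$. Moreover,
$$|\Lambda_g-\Lambda_g^0|\le2\theta\Lambda_g,\qquad P_0(X_i\ge t)=e^{\Lambda_g(t)-\Lambda_g^0(t)}P(X_i\ge t).$$
Taking the expectation of the predictable variation, the second moment of either likelihood ratio is at most
$$1+C\theta^2\int e^{4\theta\Lambda_g(t)}f_g(t)^2\,P(X_i\ge t)\,d\Lambda_g(t).$$
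On $\{\Lambda_g\le2L\}$ the exponential factor is at most $e$. The rest of the integral is at most $\int_{2L}^\infty e^{-x/2}dx\le 1/n$.

Multiply over subjects and use (12). Both full likelihood ratios have second moment at most $\exp\{C\theta^2(I+1)\}\le e^{CL}$. By Cauchy–Schwarz, every event $\mathcal A$ satisfies
$$P(\mathcal A)^2\le e^{CL}P_0(\mathcal A),\qquad P_0(\mathcal A)^2\le e^{CL}P(\mathcal A).$$
This proves the claim. It includes events involving the auxiliary randomness, whose law is the same under $P$ and $P_0$.

**Step 3: the likelihood ratio.** Let $\ell=\log dP/dP_0$, and let $M_g^0$ be the counting process martingales under $P_0$. Then
$$\ell=\theta\sum_g\int f_g\,dM_g^0-Q,\qquad Q=\sum_g\int Y_g\psi_g\,d\Lambda_g,$$
where $\psi_g=e^{-\theta f_g}(e^{\theta f_g}-1-\theta f_g)\asymp\theta^2f_g^2$.

As in (9), $\sum_g\int f_g\,dM_g^0=U+\int w(p-\pi)\,dM^0$. The bound $Y(p-\pi)^2\le CL$ holds w.o.p. under $P$, hence under $P_0$. So the proof of (10) shows that the last integral is $O(L^{3/2})$ w.o.p.

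By (12), $\mu:=E_PQ\asymp h^2$. Write $Q=\sum_iQ_i$ as a sum over independent subjects, and let $B=C\theta^2$ bound $\psi_g$. We have $\int_s^\infty P(X_i\ge t)\,d\Lambda_g(t)\le P(X_i\ge s)$. Therefore, for integers $l\ge2$,
$$E_PQ_i^l=l!\int_{u_1<\dots<u_l}P(X_i\ge u_l)\prod_{k=1}^l\psi_g(u_k)\,d\Lambda_g(u_k)\le l!\,B^{l-1}E_PQ_i .$$
This is Bernstein's moment condition. Thus w.o.p.
$$|Q-\mu|\le C(\sqrt{B\mu L}+BL)\le C\theta L.$$

Theorem 2 under $P_0$ gives $U=\sqrt VZ^*+O(L^3)$, and $Z^*=O(\sqrt L)$ w.o.p. under $P_0$. Lemma 3 under $P$ gives $\sqrt V=\sqrt I+O(L)$. Combining these bounds by Step 2, we find an event $\mathcal G$ with $P(\mathcal G^c)+P_0(\mathcal G^c)\le Cn^{-2}$ on which
$$|Z^*-U/\sqrt I|\le\delta,\qquad|\ell-hZ^*+\mu|\le h\delta,\qquad\delta:=CL^3/\sqrt I.\tag{13}$$
For large $C_1$ we have $\delta\le1$.

**Step 4: the loss is quadratic in $\delta$.** This step follows the idea of Bickel, Chibisov and van Zwet (1981). Let $\varphi^*=1\{Z^*>z_\alpha\}$ and $\tau=e^{hz_\alpha-\mu}$. Since $\mu\ge ch^2$, we have $\tau\le C$. Exactness gives $E_0\varphi\le\alpha=E_0\varphi^*$, so
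$$E_P(\varphi-\varphi^*)\le E_0\big[(\varphi-\varphi^*)(e^\ell-\tau)\big].$$
Split the right side into three parts.

* The part on $\mathcal G^c$ is at most $P(\mathcal G^c)+\tau P_0(\mathcal G^c)\le Cn^{-2}$.
* On $\mathcal G\cap\{|Z^*-z_\alpha|>\delta\}$, the factor $e^\ell-\tau$ has the sign of $Z^*-z_\alpha$. The integrand is nonpositive there.
* On $\mathcal G\cap\{|Z^*-z_\alpha|\le\delta\}$, we have $|e^\ell-\tau|\le2h\delta\,e^{h(z_\alpha+2)-\mu}\le C\delta$. This event has $P_0$-probability at most $\delta$, because $Z^*$ is exactly normal.

Hence $E_P(\varphi-\varphi^*)\le C\delta^2+Cn^{-2}\le CL^6/I$.

**Step 5: the nonrandomized test.** By Markov's inequality, $P(\mathcal G^c\mid\text{data})\le1/n$ outside an event of $P$-probability $C/n$. For such data, (13) shows that $\bar\varphi=0$ forces $U/\sqrt I\le z_{\alpha_n}+\delta$. Therefore
$$P(\varphi^*=1,\bar\varphi=0)\le C/n+E_0\big[e^\ell;\ \mathcal G,\ z_\alpha<Z^*\le z_{\alpha_n}+2\delta\big].$$
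On the last event $e^\ell\le C$, and $z_{\alpha_n}-z_\alpha\le C/n$. The right side is thus at most $C\delta$. ∎

## 6. Cox regression and several weights

We consider two settings with $d$-dimensional covariates $z_i$.

**(R) Cox regression.** The subjects are i.i.d. and have bounded covariates. Given $z_i$, survival and censoring are independent, and the censoring law may depend arbitrarily on $z_i$. The hypothesis is that the cumulative hazard is $e^{\beta^\top z_i}\Lambda_0$, for a specified $\beta$ and an unknown continuous $\Lambda_0$.

**(M) Multi-direction logrank.** Take the two-sample model with the hypothesis $F_1=F_2$. Put $\beta=0$ and
$$z_i(t)=1\{i\text{ is in group }1\}\,\mathbf w(\hat F(t-)).$$
Here $\mathbf w:[0,1]\to\mathbb R^d$ is continuous and of bounded variation, and $\hat F$ is the pooled Kaplan–Meier estimator of the sample in use. In limit statements, $n_1/n$ converges to a point of $(0,1)$.

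The argument for (2) shows that, under the hypothesis and given $\mathcal H_k$, the $k$th event falls on subject $i$ of the risk set with probability proportional to $e^{\beta^\top z_i}$. Let $\xi_k$ be that subject's covariate minus its conditional mean, and let $\Sigma_k$ be its conditional covariance. Both are zero after the last event.

In this section $U=\sum\xi_k$ is the partial likelihood score and $V=\sum\Sigma_k$ is the information matrix. In (M), $U^\top V^{-1}U$ is the statistic of Ditzhaus and Friedrich.

We use the following standard facts (Gill 1980; Andersen and Gill 1982; Andersen et al. 1993). For fixed laws satisfying the hypothesis,
$$V/n\to_P\mathcal I,\qquad U=\sum_{i=1}^n\chi_i+o_P(\sqrt n).\tag{14}$$
Here $\mathcal I$ is deterministic, and $\chi_i$ is a centred, square-integrable function of the data of subject $i$ alone. In (M) this function depends on the group. Explicitly, $\chi_i$ is the integral of the limiting centred covariate against the subject's counting process martingale.

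**Theorem 4.** In both settings there is an explicit randomized statistic $\mathbf Z^*$ that is exactly $N(0,\mathrm{Id})$ under the hypothesis, for every $n$ and all nuisance distributions. If $\mathcal I$ is nonsingular, then
$$\mathbf Z^*-V^{-1/2}U\to_P0$$
under the hypothesis and under all contiguous alternatives.

In (R), the test that rejects for large $|\mathbf Z^*|^2$ is therefore exact and has the local power of Cox's score test. Inverting it gives exact confidence regions for $\beta$.

*Proof.* Rescale the covariates so that $|\xi_k|\le1$. Set aside a pilot sample of $\lfloor\sqrt n\rfloor$ subjects in (R), or of $\lfloor n_g/\sqrt n\rfloor$ subjects from each group in (M). From now on compute $\xi_k$ and $\Sigma_k$ from the remaining subjects, with sums $U'$ and $V'$, and include the pilot in $\mathcal H_1$.

Put $\lambda=n^{3/4}$ and $R_0=\sqrt n\,V^{\rm pilot}+2\lambda\,\mathrm{Id}$. Applying (14) to the three samples gives
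$$R_0/n\to_P\mathcal I,\qquad V'-R_0=o_P(n),\qquad U'-U=o_P(\sqrt n).\tag{15}$$

*Construction.* Let $\Pi_k$ be the orthogonal projection onto the span of the eigenvectors of $R_{k-1}$ with eigenvalue at least $2\lambda$. Put
$$R_k=R_{k-1}-\Pi_k\Sigma_k\Pi_k .$$
Then $R_k$ is $\mathcal H_k$-measurable and $R_k\ge\lambda\,\mathrm{Id}$. An eigenvector whose eigenvalue has fallen below $2\lambda$ keeps that eigenvalue at all later steps.

Given $\mathcal H_k$, let $f_k$ be the density of $\Pi_k\xi_k$ plus an independent $N(0,R_k)$ vector. This is a known finite Gaussian mixture. Let $g_k$ be the $N(0,R_{k-1})$ density.

Given the data, draw $\Gamma_n\sim N(0,R_n)$. For $k=n,\dots,1$, put $x=\Gamma_k+\Pi_k\xi_k$. With probability $\min\{1,g_k(x)/f_k(x)\}$, set $\Gamma_{k-1}=x$. Otherwise redraw $\Gamma_{k-1}$ from the density proportional to $(g_k-f_k)_+$. Finally, set $\mathbf Z^*=R_0^{-1/2}\Gamma_0$.

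*Exactness.* Suppose $\Gamma_k\sim N(0,R_k)$ given $\mathcal H_{k+1}$. Then, given $\mathcal H_k$, $x$ has density $f_k$, and $\Gamma_{k-1}$ has density $\min(f_k,g_k)+(g_k-f_k)_+=g_k$. By backward induction, $\mathbf Z^*$ is standard normal and independent of the pilot.

*Redraws are rare.* We use Lindeberg's replacement argument, as in Yurinskii (1977). For any Borel set $A$, the function $x\mapsto P(x+N(0,R_k)\in A)$ has third derivatives bounded by $C\lambda^{-3/2}$. Given $\mathcal H_k$, the laws of $\Pi_k\xi_k$ and $N(0,\Pi_k\Sigma_k\Pi_k)$ share their first two moments and have bounded third absolute moments. Taylor's formula gives $\int|f_k-g_k|\le C\lambda^{-3/2}$.

So with probability at least $1-Cn\lambda^{-3/2}=1-Cn^{-1/8}$ there is no redraw, and then
$$\Gamma_0=U'-\sum_k(\mathrm{Id}-\Pi_k)\xi_k+\Gamma_n.\tag{16}$$

*The last two terms are negligible.* Let $\mathcal E_k=\sum_{l\le k}\operatorname{tr}\{(\mathrm{Id}-\Pi_l)\Sigma_l\}$. By Cauchy–Schwarz, $\sum_{l\le k}\|\Sigma_l-\Pi_l\Sigma_l\Pi_l\|\le2\sqrt{n\mathcal E_k}$. Hence
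$$\Big\|\sum_{l>k}\Sigma_l-R_k\Big\|\le\|V'-R_0\|+2\sqrt{n\mathcal E_k}.\tag{17}$$

The kernels of the $\Pi_k$ increase with $k$. So there are at most $d$ orthonormal vectors $e_i$, and times $k_1\le k_2\le\cdots$, such that
$$\mathrm{Id}-\Pi_k=\sum_{i:\,k_i<k}e_ie_i^\top,\qquad e_i^\top R_{k_i}e_i<2\lambda.$$
Let $x_i=\sum_{l>k_i}e_i^\top\Sigma_le_i$. Then $\mathcal E_{k_i}\le x_1+\dots+x_{i-1}$, and (17) gives
$$x_i\le2\lambda+\|V'-R_0\|+2\sqrt{n(x_1+\dots+x_{i-1})}.$$
By (15) and induction on $i$, we get $\mathcal E_n=\sum x_i=o_P(n)$.

Since $\mathcal E_n\le n$, the martingale $\sum_k(\mathrm{Id}-\Pi_k)\xi_k$ has second moment $E\mathcal E_n=o(n)$. Taking $k=n$ in (17) gives $R_n=o_P(n)$, so $\Gamma_n=o_P(\sqrt n)$. Now (14)–(16) give the claim under the hypothesis. Convergence in probability to zero carries over to contiguous alternatives. ∎

**Corollary 5.** In setting (M) there is a test with the following three properties.

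1. It has size exactly $\alpha$ for all $n_1,n_2,G_1,G_2$ and all $F_1=F_2$.
2. If $\mathcal I$ is nonsingular, it is asymptotically equivalent to the Ditzhaus–Friedrich test under contiguous alternatives. It therefore shares that test's local power and asymptotic admissibility.
3. It is consistent against every fixed alternative with $F_1(t_0)\ne F_2(t_0)$ for some $t_0$ at which both groups have positive probability of being at risk.

*Proof.* We use the pilot for a power enhancement in the sense of Fan, Liao and Yao (2015). In the pilot, form $\zeta_k$ for $k\le\lceil\sqrt n\rceil$ by (3), with $p_k$ in place of $\tilde p_k$. Under the null hypothesis these are independent uniforms, independent of $\mathbf Z^*$. So
$$T=\max_k\Big|\sum_{i\le k}(\zeta_i-\tfrac12)\Big|$$
has a known continuous law.

Define $\alpha'$ by $(1-\alpha/n)(1-\alpha')=1-\alpha$. Reject if $T$ exceeds its upper $\alpha/n$ quantile, or if $|\mathbf Z^*|^2$ exceeds the upper $\alpha'$ quantile of $\chi^2_d$. Independence gives property 1. Theorem 4 and contiguity give property 2.

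For property 3, Hoeffding's maximal inequality shows that the threshold for $T$ is $O(n^{1/4}\sqrt L)$. We have $E(\zeta_k-\frac12\mid\text{data})=(p_k-\varepsilon_k)/2$. Hence, for each fixed $t$,
$$T\ge\tfrac12\Big|\sum_{t_k\le t}(\varepsilon_k-p_k)\Big|-O_P(n^{1/4}).$$
For $t\le t_0$, the law of large numbers shows that this sum, divided by $\sqrt n$, converges in probability to
$$\int_0^t\frac{\bar y_1\bar y_2}{\bar y_1+\bar y_2}\,d(\Lambda_1-\Lambda_2),\qquad\bar y_g=\lim y_g/n.$$
The integrand is positive on $[0,t_0]$, and $\Lambda_1(t_0)\neq\Lambda_2(t_0)$. So the limit is nonzero for some $t\le t_0$, and the test rejects with probability tending to one. ∎

## 7. Limitations

The level statements are exact at every sample size. The power bounds have unspecified constants and unoptimized logarithmic exponents, so they do not establish good power in very small trials, and I have not studied this numerically. I do not know whether the logarithms in Theorem 3 can be removed. Theorem 4 gives only first-order efficiency, and it concerns hypotheses that specify the whole vector $\beta$.
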